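\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\prob}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\non}{\overline{N}}

\title{\textsc{Greedy algorithms on a random graph\\ are at most half-optimal}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The first-fit algorithm finds an independent set of size about $\kappa=\log_{1/(1-p)}(np)$ in the Erd\H{o}s--R\'enyi random graph $G_{n,p}$, which is half the optimum. In 1976 Karp asked whether an efficient algorithm can do better by a constant factor. We settle the question for greedy algorithms, in their standard formalization as \emph{adaptive priority algorithms}. Such an algorithm repeatedly ranks the remaining vertices by an arbitrary function of their full neighbourhoods and of the past, and makes a final decision about the top one. We prove that, even with unlimited computation, it is very unlikely to find an independent set of size $(1+\eps)\kappa$ or a colouring with at most $n/((1+\eps)\kappa)$ colours. This holds for sparse and dense graphs alike, as soon as $np$ and $\kappa$ exceed a constant depending on $\eps$. As a consequence, we determine the asymptotic performance of the minimum-degree heuristic and, for fixed $p$, of the colouring heuristics DSATUR and RLF. We also find what is gained by postponing decisions: with a shortlist of $\kappa(np)^\gamma$ vertices, where $0<\gamma\le1$, the best achievable size is $(1+\gamma+o(1))\kappa$.
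\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Definitions and results}

Let $G$ be a graph on $[n]$. An \emph{item} is a pair $(v,N)$ with $v\in[n]$ and $N\subseteq[n]\setminus\{v\}$. The item is \emph{true} if $N$ is the neighbourhood of $v$ in $G$.

A \emph{priority algorithm} processes the vertices of $G$ in $n$ rounds. Write $U_i$ for the set of vertices that are unprocessed after round $i$, so that $U_0=[n]$. In round $i$ the algorithm chooses a total order on all items $(v,N)$ with $v\in U_{i-1}$, and it receives the first true item in this order. It then makes an irrevocable decision about the vertex $v_i$ of that item, and $U_i=U_{i-1}\setminus\{v_i\}$. The sequence $h_i$ of the first $i$ items received is the \emph{history}. The order used in round $i$ may be any function of $h_{i-1}$, and the decision may be any function of $h_i$. Both may also depend on $n$, $p$ and a random seed independent of $G$. Running time is not restricted.

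For the independent set problem, the decision is to accept or reject $v_i$, and accepted vertices must be pairwise non-adjacent. For the colouring problem, the decision is a colour for $v_i$, and the colouring must be proper. This is the adaptive priority model of Borodin, Nielsen and Rackoff \cite{BNR}, in the version for graphs in which an item names all the neighbours of a vertex \cite{DI,BBLM}. The following heuristics are examples.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item \emph{Minimum-degree greedy} accepts a vertex of least degree, deletes it and its neighbours, and repeats on what is left. (The deleted vertices are ranked last and rejected.) \emph{Johnson's algorithm} \cite{Joh} builds successive colour classes in this way.
\item \emph{Largest-first} \cite{WP} takes the vertices in decreasing order of degree and gives each the least available colour.
\item \emph{DSATUR} \cite{Bre} gives the least available colour to a vertex whose neighbours carry the most distinct colours. Ties are broken by degree in the uncoloured graph.
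\item \emph{Recursive largest first (RLF)} \cite{Lei} starts each colour class with a vertex of largest degree in the uncoloured graph. While some uncoloured vertex is eligible to join the class, it adds the eligible vertex that has the most ineligible uncoloured neighbours.
\end{itemize}

We study priority algorithms when the input is $G_{n,p}$, with $p\in(0,1)$. Throughout, we set
\[
d=np,\qquad \kappa=\log_{1/(1-p)}d,\qquad \Lambda=\kappa\log d .
\]
If $d\to\infty$ and $\limsup p<1$, then with high probability the independence number and the chromatic number satisfy
\begin{equation}\label{eq:optimum}
\alpha(G_{n,p})=(2+o(1))\kappa,\qquad \chi(G_{n,p})=(1+o(1))\frac{n}{2\kappa};
\end{equation}
see \cite{BE,Fri,Bol,Luc} and \cite[Chapter 7]{JLR}. Our main result says that every priority algorithm misses both of these values by a factor of at least $2-o(1)$.

\begin{theorem}\label{thm:main}
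For every $\eps\in(0,1)$ there are $C,c>0$ such that the following hold whenever $d\ge C$ and $\kappa\ge C$.
\begin{enumerate}
\item Any priority algorithm finds an independent set of size at least $(1+\eps)\kappa$ in $G_{n,p}$ with probability at most $e^{-c\Lambda}$.
\item Any priority algorithm colours $G_{n,p}$ with at most $\frac{n}{(1+\eps)\kappa}$ colours with probability at most $e^{-c\Lambda}$.
\end{enumerate}
\end{theorem}

The exponent $\Lambda$ has order $n$ when $d$ is fixed and order $\log^2n$ when $p$ is fixed. In (i) it is optimal up to the value of $c$, because a prescribed set of $\lceil(1+\eps)\kappa\rceil$ vertices is independent with probability $e^{-O(\Lambda)}$.

We deduce Theorem \ref{thm:main} from a result about algorithms that may postpone some decisions. A \emph{priority algorithm with a shortlist of size $m$} receives items as above. In place of a decision in round $i$, it chooses, as a function of $h_i$, a set
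\[
B_i\subseteq B_{i-1}\cup\{v_i\}\quad\text{with}\quad |B_i|\le m,
\]
where $B_0=\emptyset$. After round $n$, when it knows the whole graph, it outputs an independent subset of $B_n$. The shortlist does not limit what the algorithm remembers. It limits only which processed vertices can still be used.

\begin{theorem}\label{thm:shortlist}
The following hold.
\begin{enumerate}
\item For every $\eps\in(0,1)$ there are $C,c>0$ with this property. If $d\ge C$, $\kappa\ge C$ and $\gamma\in[0,1]$, then any priority algorithm with a shortlist of size $\kappa d^\gamma$ finds an independent set of size at least $(1+\gamma+\eps)\kappa$ in $G_{n,p}$ with probability at most $e^{-c\Lambda}$.
\item Fix $\gamma\in(0,1]$, and suppose that $d\to\infty$ and $\limsup p<1$. Then some priority algorithm with a shortlist of size $\kappa d^\gamma$ finds an independent set of size $(1+\gamma-o(1))\kappa$ with high probability.
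\end{enumerate}
\end{theorem}

For the heuristics listed above, the bounds of Theorem \ref{thm:main} are attained.

\begin{theorem}\label{thm:heuristics}
The following hold with high probability.
\begin{enumerate}
\item If $d\to\infty$ and $\kappa\to\infty$, then minimum-degree greedy finds an independent set of size $(1+o(1))\kappa$ in $G_{n,p}$.
\item If $p$ is fixed, then each of DSATUR, RLF, largest-first and Johnson's algorithm uses $(1+o(1))n/\kappa=(2+o(1))\chi(G_{n,p})$ colours.
\end{enumerate}
\end{theorem}

\subsection{Outline of the sections}

Section \ref{sec:background} reviews earlier work on Karp's question and on priority algorithms. In Section \ref{sec:testing} we describe the testing process, which exposes the graph as the algorithm runs, and we bound what it can reveal about independent sets. Section \ref{sec:size} proves Theorem \ref{thm:shortlist}(i) and Theorem \ref{thm:main}, using a counting lemma for $G_{n,p}$. Section \ref{sec:specific} treats specific algorithms and proves Theorem \ref{thm:shortlist}(ii) and Theorem \ref{thm:heuristics}. The counting lemma is proved in Section \ref{sec:counting}, and Section \ref{sec:questions} lists some open questions.

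\subsection{Notation}

We write $x\vee y$ and $x\wedge y$ for the maximum and the minimum, and $x^+=x\vee0$. Logarithms without a base are natural. From now on $G=G_{n,p}$, and a set called independent is independent in $G$. For $H\subseteq[n]$, let $\non(H)$ be the set of vertices outside $H$ with no neighbour in $H$. Given a sequence of sets $S_1,\dots,S_M$, the \emph{new pairs} of $S_j$ are its two-element subsets that lie in none of $S_1,\dots,S_{j-1}$.

Put $L=\log d$ and $\lambda=-\log(1-p)$, so that $\lambda\kappa=L$ and $\lambda\kappa^2=\Lambda$. Any $j$ given pairs are all non-edges with probability $e^{-\lambda j}$. We always take $d\wedge\kappa$ to be large in terms of the constants that have been fixed, and $o(\cdot)$ refers to the limit $d\wedge\kappa\to\infty$. These estimates are uniform in $\gamma$ and in the algorithm.

If $p\le1/2$ then $\lambda\le2p$, so $p\kappa\ge L/2\ge1$. If $p>1/2$ then $p\kappa\ge\kappa/2\ge1$. Hence
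\begin{equation}\label{eq:scales}
n\le\kappa d,\qquad \log n=o(\Lambda),\qquad \kappa=o(\Lambda).
\end{equation}
For $t,y\ge0$, a set $W$ has at most $d^{yt\kappa}(1+d^{-y})^{|W|}$ subsets of size at most $t\kappa$. Consequently,
\begin{equation}\label{eq:subsets}
|W|\le C\kappa d^{y}\quad\Longrightarrow\quad \big|\{S\subseteq W:|S|\le t\kappa\}\big|\le e^{ty\Lambda+C\kappa}.
\end{equation}
By \eqref{eq:scales}, this applies to $W=[n]$ with $C=y=1$.

\section{Background and motivations}\label{sec:background}

Grimmett and McDiarmid \cite{GM} analysed the first-fit algorithm, which takes the vertices in a fixed order. For constant $p$, it finds an independent set of size $(1+o(1))\kappa$ and a colouring with $(1+o(1))n/\kappa$ colours. Karp \cite{Kar} asked whether a polynomial-time algorithm can reach size $(1+\eps)\kappa$. A negative answer would imply $\mathrm{P}\ne\mathrm{NP}$, so lower bounds have been sought for particular classes of algorithms. Our results are of this kind, and the question for general polynomial-time algorithms remains open.

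Jerrum \cite{Jer} and Coja-Oghlan and Efthymiou \cite{CE} proved lower bounds for the Metropolis process. For local algorithms on sparse random graphs, Gamarnik and Sudan \cite{GS} introduced what is now called the overlap gap method, and Rahman and Vir\'ag \cite{RV} obtained the sharp factor of one half. Wein \cite{Wei} obtained the same factor for low-degree polynomials. The last three results use the stability of the algorithm under small changes to its input. On regular graphs of fixed degree, some degree-based heuristics can be approximated by local algorithms \cite{HW}. In general, though, a priority algorithm need not be local or stable. Even first-fit is unstable on dense graphs \cite{GKW}.

The closest result to ours is due to Gamarnik, K{\i}z{\i}lda\u{g} and Warnke \cite{GKW}. For the same range of $p$, they show that $\kappa$ is the threshold for \emph{online} algorithms, which choose the next vertex before seeing its edges. Their method has since been applied to other problems \cite{DKM,GRS}. It also permits look-ahead, provided that the output contains at most $c(\eps)\kappa^2$ pairs that were inspected ahead of time. The heuristics of Section \ref{sec:intro} do not satisfy this condition, since they use every pair of vertices to make their very first choice. An online algorithm without look-ahead is a priority algorithm whose orders ignore neighbourhoods, so Theorem \ref{thm:main} contains that case of their theorem. We do not recover their result with look-ahead.

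Priority algorithms were introduced in \cite{BNR} so that statements about all greedy algorithms could be proved. They were adapted to graph problems in \cite{DI,BBLM}, where the lower bounds come from adversarial inputs. Shortlists generalize the revocable acceptances studied, for example, in \cite{YB}. We know of no earlier bound for the class of priority algorithms on $G_{n,p}$, and of no earlier proof of Theorem \ref{thm:heuristics}(ii) for DSATUR or RLF. Experiments give limited guidance here. Umar, Barbier, Jonckheere and S\'aenz \cite{UBJS} observe that minimum-degree greedy stays well above the first-fit asymptotics for mean degrees up to $10^3$, and they present evidence that heuristics of this type approach the ratio one half only very slowly.

Our proof borrows several ideas. Lemma \ref{lem:product} is the rectangle property from communication complexity \cite{KN}. Lemma \ref{lem:containers} is an elementary statement in the spirit of the container method \cite{KW,BMS}. The scarcity of common non-neighbours of a set of size above $\kappa$ also underlies the overlap arguments of \cite{RV,Wei,GKW}. The extremal choice in Lemma \ref{lem:common} resembles the passage to a spread subfamily in \cite{ALWZ}. Finally, the algorithm behind Theorem \ref{thm:shortlist}(ii) is the familiar combination of first-fit with exhaustive search \cite{KS,FGNRT}; the new part of that theorem is (i).

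\section{The testing process}\label{sec:testing}

When a priority algorithm receives an item, it also learns that every item ranked above it is false. This conditions the edges between unprocessed vertices in a complicated way. We do not try to describe the conditional law. Instead, we isolate two forms of independence that survive the conditioning.

Throughout this section we fix constants $\ell\ge2$ and $\delta\in(0,\frac1{3\ell^2})$, and we put
\[
s=\lceil\log_2(1/\delta)\rceil,\qquad \beta=s\sqrt{20\delta}.
\]
Note that $\beta\to0$ as $\delta\to0$. We also fix a partition $V_1,\dots,V_\ell$ of $[n]$, an integer $r$ with $\kappa/\ell\le r\le\kappa$, and a deterministic priority algorithm with a shortlist of size $m$.

\subsection{Definition and independence properties}

We carry out each round by testing the items one at a time, in the order chosen by the algorithm, until a true item is found. Number the tests consecutively across all rounds. Let $\Pi_t$ be the sequence of answers to the first $t$ tests, and let $\Pi_t$ stay constant once round $n$ has ended. We call $(\Pi_t)_{t\ge0}$ the \emph{testing process}. The answers so far determine the item to be tested next. Also, $h_i$ determines all answers up to the end of round $i$, and conversely.

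Let $G_a=G[V_a]$, and let $\Gamma$ be the graph formed by the edges of $G$ between different parts. Define
\[
\cF_t=\sigma(\Gamma,\Pi_t),\qquad \cF_t^a=\sigma\big(\Gamma,\Pi_t,(G_b)_{b\ne a}\big).
\]
For $S\subseteq V_a$, let $q_t(S)=\prob(S\text{ is independent}\mid\cF_t)$.

\begin{lemma}\label{lem:product}
For all $a\in[\ell]$ and $S\subseteq V_a$ we have the following.
\begin{enumerate}
\item $q_t(S)=\prob(S\text{ is independent}\mid\cF_t^a)$ for all $t\ge0$.
\item $q_t(S)=q_{t-1}(S)$ unless test $t$ concerns a vertex of $V_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\Gamma$ and a possible value $\pi$ of $\Pi_t$. The sequence $\pi$ determines which items are tested, and $\Pi_t=\pi$ holds exactly when each of these items has the truth value recorded in $\pi$. With $\Gamma$ fixed, the truth of an item $(v,N)$ with $v\in V_b$ depends only on $G_b$. So $\{\Pi_t=\pi\}$ is an intersection of $\ell$ events, the $b$th of which depends only on $G_b$ and is defined by the tests concerning $V_b$. Since $\Gamma,G_1,\dots,G_\ell$ are independent, $G_1,\dots,G_\ell$ remain independent given $\cF_t$. Moreover, the conditional law of $G_a$ changes only at tests concerning $V_a$.
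\end{proof}

The second property says that the edges inside a set cannot influence the history until some vertex of that set is processed.

\begin{lemma}\label{lem:withheld}
Let $W\subseteq[n]$ and $i\le n-|W|$. There is a random sequence of items $h_i^W$, determined by the edges not contained in $W$, such that $h_i=h_i^W$ on the event $\{W\subseteq U_i\}$.
\end{lemma}

\begin{proof}
Extend the rules of the algorithm arbitrarily to all sequences of items with distinct vertices. Run it for $i$ rounds, but in each round give it the first true item whose vertex is outside $W$. Let $h_i^W$ be the resulting history. It depends only on the neighbourhoods of the vertices outside $W$. If $W\subseteq U_i$, then $v_1,\dots,v_i\notin W$, and by induction on the round the two runs agree.
\end{proof}

\subsection{Flagged blocks and containers}

A \emph{block} is an $r$-element subset of one of the parts. For a block $S$, let
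\[
\tau(S)=\inf\{t\ge0:q_t(S)\ge e^{-\delta\Lambda}\}.
\]
Since $q_0(S)=e^{-\lambda\binom r2}\le e^{-\Lambda/(3\ell^2)}$, we have $\tau(S)\ge1$. If $S$ is independent then $\tau(S)<\infty$, because the testing process eventually determines $G$. By Lemma \ref{lem:product}(ii), blocks in different parts never have the same finite value of $\tau$.

We say that $S$ is \emph{flagged in round $i$}, at time $\tau(S)$, if test $\tau(S)$ belongs to round $i$ and $S\subseteq B_{i-1}\cup U_{i-1}$. The event that $S$ is flagged in round $i$ at time $t$ lies in $\cF_t$. As $B_n\subseteq B_{i-1}\cup U_{i-1}$ for every $i$, each block contained in the output is flagged in some round.

The goal of this subsection is to show that the independent flagged blocks are nearly contained in a few small sets.

\begin{lemma}\label{lem:flagged}
Let $a\in[\ell]$ and $i\in[n]$. With probability at least $1-e^{-\delta\Lambda/2}$, there is a family $\cW_{a,i}$ of at most $(n+1)^s$ subsets of $[n]$, each of size at most $m+1+9\kappa d^\delta/\delta$, with the following property. Every independent block in $V_a$ that is flagged in round $i$ has all but at most $2\beta\kappa+1$ of its vertices in a single member of $\cW_{a,i}$.
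\end{lemma}

The proof uses a deterministic fact about set systems. Call a sequence of sets $S_1,\dots,S_M$, with $M\ge1$, \emph{crowded} if $|S_1\cup\dots\cup S_M|\le\delta\kappa M$ and every $S_j$ has at least $10\delta\kappa^2$ new pairs.

\begin{lemma}\label{lem:containers}
Let $\cT$ be a family of subsets of $[n]$ of size at most $\kappa$ that is closed under taking subsets. Suppose that no sequence of members of $\cT$ is crowded. Then there are at most $(n+1)^s$ sets, called containers, each of size at most $9\kappa d^\delta/\delta$, such that every $S\in\cT$ satisfies $|S\setminus W|\le\beta\kappa$ for some container $W$.
\end{lemma}

\begin{proof}
Let $w_j=(9\kappa/\delta)\,d^{2^{-j}}$, so that $w_0\ge n$ and $w_s\le9\kappa d^\delta/\delta$. Given a set $W$ with $|W|\le w_j$, we construct at most $n+1$ \emph{children} of $W$, each of size at most $w_{j+1}$, such that every member of $\cT$ contained in $W$ has at most $\sqrt{20\delta}\,\kappa$ elements outside some child. This suffices. Indeed, start from $W=[n]$ and iterate $s$ times, at each step replacing $S$ by its intersection with the appropriate child, which is again in $\cT$.

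Choose a maximal, possibly empty, sequence $S_1,\dots,S_M$ of members of $\cT$ contained in $W$, each having at least $10\delta\kappa^2$ new pairs. It is not crowded, so $M\le w_j/(\delta\kappa)$. Let $D$ be the graph on $W$ whose edges are the pairs lying in one of these sets, and put $g=\sqrt{\kappa w_j/\delta}=w_{j+1}/3$. Then $D$ has at most $M\kappa^2/2\le g^2/2$ edges. Hence the set $X$ of vertices of degree more than $g$ in $D$ has size at most $g$. The children of $W$ are $X$ and the sets
\[
X\cup\{u\}\cup N_D(u),\qquad u\in W\setminus X,
\]
where $N_D(u)$ is the neighbourhood of $u$ in $D$. Each has size at most $2g+1\le w_{j+1}$.

Let $S\in\cT$ with $S\subseteq W$. If $|S\setminus X|\le\sqrt{20\delta}\,\kappa$, use the child $X$. Otherwise, note that by maximality fewer than $10\delta\kappa^2$ pairs of $S$ are non-edges of $D$. By averaging, some $u\in S\setminus X$ is non-adjacent in $D$ to at most $20\delta\kappa^2/|S\setminus X|\le\sqrt{20\delta}\,\kappa$ other vertices of $S\setminus X$. Use the child defined by $u$.
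\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flagged}]
We first extract a short list from the flagged blocks. Examine the blocks in $V_a$ that are flagged in round $i$, whether or not they are independent, in increasing order of $\tau$. Break ties by a fixed order. \emph{Select} the block $S$ if
\begin{equation}\label{eq:select}
|(S\cap U_{i-1})\setminus S'|>\beta\kappa+1\quad\text{for every previously selected block }S'.
\end{equation}
Stop if $K=\lceil e^{3\delta\Lambda}\rceil$ blocks have been selected. The list $\cL$ of selected blocks is a function $\cL(\Gamma,h_i)$ of $\Gamma$ and $h_i$. We define this function to be the empty list at arguments that cannot occur. Let
\[
\cT=\{T:\ T\text{ is independent and }T\subseteq S\cap U_i\text{ for some }S\in\cL\},
\]
and let $\cB$ be the event that some sequence of members of $\cT$ is crowded. We show that both $\cB$ and $\{|\cL|=K\}$ are unlikely.

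Fix $M\ge1$ and $W\subseteq V_a$ with $|W|\le(\delta\kappa M)\wedge(n-i)$. If $\cT$ contains a crowded sequence of length $M$ with union $W$, then $W\subseteq U_i$, so $\cL=\cL(\Gamma,h_i^W)$ by Lemma \ref{lem:withheld}. Condition on all edges not contained in $W$. Since $W\subseteq V_a$, this fixes $\cL(\Gamma,h_i^W)$, and it leaves the law of $G[W]$ unchanged. There are at most $(K2^r)^M$ sequences of $M$ subsets of members of this fixed list. Any of them that is crowded and has union $W$ covers at least $10\delta\kappa^2M$ pairs inside $W$, so its sets are all independent with probability at most $e^{-10\delta\Lambda M}$. By \eqref{eq:subsets} there are at most $e^{\delta\Lambda M+\kappa}$ choices of $W$. Therefore
\begin{equation}\label{eq:crowded}
\prob(\cB)\le\sum_{M\ge1}\big(e^{\delta\Lambda+\kappa}K2^re^{-10\delta\Lambda}\big)^M\le e^{-5\delta\Lambda}.
\end{equation}

When $\cB$ fails, Lemma \ref{lem:containers} provides containers for $\cT$. To each independent $S\in\cL$, assign a container $W$ with $|(S\cap U_i)\setminus W|\le\beta\kappa$, and call $S\cap U_i\cap W$ the \emph{core} of $S$. If $S$ and $S'$ have the same core, then
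\[
(S\cap U_{i-1})\setminus S'\subseteq\{v_i\}\cup\big((S\cap U_i)\setminus W\big).
\]
By \eqref{eq:select}, distinct independent members of $\cL$ thus have distinct cores. Let $Z$ be the number of independent members of $\cL$. Counting the possible cores with \eqref{eq:subsets}, and using \eqref{eq:scales} and \eqref{eq:crowded}, we get
\[
\ex[Z]\le(n+1)^se^{\delta\Lambda+9\kappa/\delta}+K\,\prob(\cB)\le e^{(\delta+o(1))\Lambda}.
\]
On the other hand, the event $E_{S,t}=\{S\in\cL,\ \tau(S)=t\}$ lies in $\cF_t$, so
\[
\ex[Z]=\sum_{S,t}\ex\big[q_t(S)\mathbf 1_{E_{S,t}}\big]\ge e^{-\delta\Lambda}\,\ex|\cL| .
\]
Markov's inequality now gives $\prob(|\cL|=K)\le e^{-(\delta-o(1))\Lambda}$. So, with probability at least $1-e^{-\delta\Lambda/2}$, the event $\cB$ fails and $|\cL|<K$.

Suppose that this happens, and let $\cW_{a,i}$ consist of the sets $W\cup B_{i-1}\cup\{v_i\}$ with $W$ a container for $\cT$. Let $S$ be an independent block in $V_a$ flagged in round $i$. The selection did not stop early, so some $S'\in\cL$, possibly $S$ itself, satisfies $|(S\cap U_{i-1})\setminus S'|\le\beta\kappa+1$. The set $S\cap S'\cap U_i$ belongs to $\cT$, so it has at most $\beta\kappa$ vertices outside some container $W$. Since $S\subseteq B_{i-1}\cup\{v_i\}\cup U_i$, at most $2\beta\kappa+1$ vertices of $S$ lie outside $W\cup B_{i-1}\cup\{v_i\}$.
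\end{proof}

\section{The size of the output}\label{sec:size}

We now prove Theorem \ref{thm:shortlist}(i) and Theorem \ref{thm:main}. We need two properties of $G_{n,p}$ that do not involve any algorithm. They are stated here and proved in Section \ref{sec:counting}.

\begin{lemma}\label{lem:static}
For all $\eps,\theta\in(0,1)$ there is $c_0>0$ such that, when $d\wedge\kappa$ is large, the following hold with probability at least $1-e^{-c_0\Lambda}$.
\begin{enumerate}
\item Every $H\subseteq[n]$ with $|H|\ge\kappa$ satisfies $|\non(H)|\le\kappa d^\theta$.
\item For every $\gamma\in[0,1]$, every $W\subseteq[n]$ with $|W|\le\kappa d^\gamma$ contains at most $e^{\theta\Lambda}$ independent sets whose size lies in $[(1+\gamma+\eps)\kappa,\,3\kappa]$.
\end{enumerate}
\end{lemma}

The idea is to find a block of the output in each part and to look at the one that is flagged last. By Lemma \ref{lem:flagged}, the other blocks lie mostly in one of a few small sets. By Lemma \ref{lem:static}, this leaves far fewer than $e^{\delta\Lambda}$ candidates for the last block. That block becomes a candidate before it is flagged, when its chance of being independent is still below $e^{-\delta\Lambda}$, so a union bound applies.

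\begin{proof}[Proof of Theorem \ref{thm:shortlist}(i)]
By conditioning on the seed, we may assume that the algorithm is deterministic. Let
\[
\ell=\lceil24/\eps\rceil,\qquad r=\lfloor(1+\gamma+\eps)\kappa/\ell\rfloor,
\]
so that $\kappa/\ell\le r\le\eps\kappa/8$. Choose $\delta\in(0,\frac1{3\ell^2})$ so small that $\beta\le\eps/(8\ell)$, and put $\theta=\delta/5$.

Assign the vertices to $\ell$ parts independently and uniformly, independently of $G$. A given set of $\ell r$ vertices is split evenly with probability at least $\ell^{-\ell r}\ge\ell^{-3\kappa}$. Hence there is a fixed partition $V_1,\dots,V_\ell$ for which the event $E$ that the output has at least $r$ vertices in every part satisfies
\begin{equation}\label{eq:partition}
\prob\big(\text{the output has size at least }(1+\gamma+\eps)\kappa\big)\le\ell^{3\kappa}\,\prob(E).
\end{equation}
We use the testing process for this partition, with $m=\kappa d^\gamma$.

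Say that a block $S\subseteq V_a$ is \emph{nominated by time $t$} if there are blocks $S_b\subseteq V_b$ for $b\ne a$, all flagged by time $t$, whose union is independent and has no edge to $S$. This event lies in $\cF_t^a$. Let $\nu(S)$ be the first such $t$, with $\nu(S)=\infty$ if there is none. Put $R=\lfloor e^{\delta\Lambda/2}\rfloor$.

\begin{claim}
Suppose that the conclusion of Lemma \ref{lem:flagged} holds for all $a$ and $i$, and that the conclusions of Lemma \ref{lem:static} hold with parameters $\eps/4$ and $\theta$. Then each part contains at most $R$ blocks that are ever nominated.
\end{claim}

\begin{proof}
Let $S\subseteq V_a$ be nominated, with witnesses $(S_b)_{b\ne a}$. Each $S_b$ is independent and is flagged in some round $i_b$, so it has at most $2\beta\kappa+1$ vertices outside some $W_b\in\cW_{b,i_b}$. Let $W=\bigcup_{b\ne a}W_b$ and $H=W\cap\bigcup_{b\ne a}S_b$. We count the possibilities for $W$, then for $H$, and then for $S$.

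There are at most $(n(n+1)^s)^\ell=e^{o(\Lambda)}$ possibilities for $W$. Since $\delta<\eps/8$,
\[
|W|\le\ell\big(\kappa d^\gamma+1+9\kappa d^\delta/\delta\big)\le\kappa d^{\gamma+\eps/4}.
\]
Together with \eqref{eq:scales}, this gives $|W|\le\kappa d^{\gamma'}$, where $\gamma'=1\wedge(\gamma+\eps/4)$. The set $H$ is independent, has size at most $3\kappa$, and satisfies
\[
|H|\ge(\ell-1)r-\ell(2\beta\kappa+1)\ge\Big(1+\gamma+\frac{5\eps}8\Big)\kappa-2\ell\ge\Big(1+\gamma'+\frac\eps4\Big)\kappa.
\]
By Lemma \ref{lem:static}(ii), there are at most $e^{\theta\Lambda}$ possibilities for $H$ given $W$. Finally, $S\subseteq\non(H)$. By Lemma \ref{lem:static}(i) and \eqref{eq:subsets}, there are at most $e^{\theta\Lambda+\kappa}$ possibilities for $S$ given $H$. The total is at most $e^{(2\theta+o(1))\Lambda}\le R$.
\end{proof}

List the nominated blocks of $V_a$ in increasing order of $\nu$, breaking ties by a fixed order. Call such a block $S$ \emph{early} if it is among the first $R$ in this list and $\nu(S)<\tau(S)$. The event that $S$ is early and $\nu(S)=t$ lies in $\cF_t^a$, and on this event $q_t(S)<e^{-\delta\Lambda}$. By Lemma \ref{lem:product}(i), the expected number of independent early blocks in $V_a$ is
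\begin{equation}\label{eq:early}
\sum_{S,t}\ex\big[q_t(S)\mathbf 1_{\{S\text{ is early},\ \nu(S)=t\}}\big]\le Re^{-\delta\Lambda}\le e^{-\delta\Lambda/2}.
\end{equation}

Suppose that $E$ occurs, and choose blocks $Q_b\subseteq V_b$, for $b\in[\ell]$, inside the output. They are all flagged, at distinct times. If $Q_a$ is flagged last, then the other blocks witness that $\nu(Q_a)<\tau(Q_a)$. So either the hypotheses of the claim fail, or $Q_a$ is an independent early block. By Lemmas \ref{lem:flagged} and \ref{lem:static} and by \eqref{eq:early},
\[
\prob(E)\le\ell n\,e^{-\delta\Lambda/2}+e^{-c_0\Lambda}+\ell\,e^{-\delta\Lambda/2}.
\]
The constants $\ell,\delta,c_0$ depend only on $\eps$. The result follows from \eqref{eq:partition} and \eqref{eq:scales}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (i), let the shortlist consist of the first $\lceil(1+\eps)\kappa\rceil$ accepted vertices, or of all accepted vertices while there are fewer. Its size is at most $\kappa d^{\eps/2}$. Apply Theorem \ref{thm:shortlist}(i) with $\gamma=\eps/2$ and with $\eps/2$ in place of $\eps$.

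For (ii), number the colours in order of first use. For each $j\in[n]$, accepting exactly the vertices that receive colour $j$ defines a priority algorithm for the independent set problem. If at most $n/((1+\eps)\kappa)$ colours are used, then one of these $n$ algorithms accepts at least $(1+\eps)\kappa$ vertices. By (i) and \eqref{eq:scales}, this has probability at most $ne^{-c\Lambda}\le e^{-c\Lambda/2}$.
\end{proof}

\section{Performance of specific algorithms}\label{sec:specific}

The bounds in the other direction come from standard arguments. We use the inequality $\kappa\le L/p=nL/d$, which holds because $\lambda\ge p$.

\begin{proof}[Proof of Theorem \ref{thm:shortlist}(ii)]
Since $\limsup p<1$, we have $\kappa=\Theta(L/p)$. Let $k=\lceil(1-\gamma)\kappa\rceil$, and process the vertices in the order $1,\dots,n$. Among the first $\lfloor n/2\rfloor$ vertices, keep each one that has no neighbour among those already kept, until $k$ have been kept. Before that point, each vertex is kept with conditional probability at least $(1-p)^{k-1}\ge d^{\gamma-1}$. As $nd^{\gamma-1}=d^\gamma/p$ is of larger order than $\kappa$, we obtain an independent set $H$ of size $k$ with high probability.

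Next, as long as there is room, keep every vertex of $\non(H)$ in the second half of $[n]$. The number $n'$ of such vertices is binomial with mean $\lceil n/2\rceil(1-p)^k=\Theta(d^\gamma/p)=o(\kappa d^\gamma)$. So with high probability they all fit on the shortlist, and $n'p=\Theta(d^\gamma)$. The edges among them played no part in their selection, so they span a copy of $G_{n',p}$. By \eqref{eq:optimum}, with high probability it has an independent set of size $(2\gamma+o(1))\kappa$. Output the union of this set with $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heuristics}]
Fix $\eps\in(0,1)$. A given vertex outside a given set of size at most $(1-\eps)\kappa$ has no neighbour in that set with probability at least $d^{\eps-1}$.

For (i), it follows from this and \eqref{eq:subsets} that the expected number of maximal independent sets of size at most $(1-\eps)\kappa$ is at most
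\[
e^{\Lambda+\kappa}\exp\Big(-\frac n2\,d^{\eps-1}\Big)\le\exp\Big(\Lambda+\kappa-\frac{\kappa d^\eps}{2L}\Big)=o(1).
\]
Minimum-degree greedy outputs a maximal independent set, so this gives the lower bound. The upper bound is Theorem \ref{thm:main}(i).

For (ii), the lower bound is Theorem \ref{thm:main}(ii). Each of the four heuristics produces a colouring in which every vertex has a neighbour of every smaller colour. The upper bound for all such colourings is due to McDiarmid \cite{McD}, and we include a short proof. Let $u=\lceil\eps n/\kappa\rceil$. If at least $n/((1-\eps)\kappa)+2u$ colours are used, then at least $2u$ classes have size at most $(1-\eps)\kappa$. Take the $u$ of these with the smallest colours, and one vertex from each of $u$ others. We obtain $u$ disjoint sets of size at most $(1-\eps)\kappa$, and $u$ further vertices that each have a neighbour in every one of the sets. The probability that such a configuration exists is at most
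\[
(u+2)^n\exp\big(-u^2d^{\eps-1}\big)=\exp\big(O(n\log n)-n^{1+\eps-o(1)}\big)=o(1).
\]
Since $\eps$ is arbitrary, the result follows from \eqref{eq:optimum}.
\end{proof}

\section{Quantitative results on independent sets}\label{sec:counting}

It remains to prove Lemma \ref{lem:static}. We start with two first moment estimates. A \emph{weighting} of a set $A\subseteq[n]$ is a function $\omega:A\to\{0,1,\dots,\lceil L\rceil\}$ with $\sum_{u\in A}e^{-\omega(u)}\le4\kappa$. For $T\subseteq A$ we write $\omega(T)=\sum_{u\in T}\omega(u)$.

\begin{lemma}\label{lem:moments}
Fix $\eta\in(0,1)$. With probability at least $1-2e^{-\eta\Lambda}$, the following hold.
\begin{enumerate}
\item Every $H\subseteq[n]$ satisfies $|\non(H)|\le\kappa d^{(1-|H|/\kappa)^++\eta}$.
\item There do not exist an integer $M\ge1$, a set $A$ with $|A|\le\eta\kappa M$, a weighting $\omega$ of $A$, and independent sets $T_1,\dots,T_M\subseteq A$ such that every $T_j$ has at least $(\omega(T_j)+4\eta\Lambda)/\lambda$ new pairs.
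\end{enumerate}
\end{lemma}

\begin{proof}
Since $\non(H)$ shrinks as $H$ grows, it is enough to prove (i) for $|H|\le\lceil\kappa\rceil$. By \eqref{eq:subsets} there are at most $e^{2\Lambda+\kappa}$ such sets. Fix one, and let $w=\lceil\kappa d^{(1-|H|/\kappa)^++\eta}\rceil$. Using $n\le\kappa d$, we have
\[
\prob\big(|\non(H)|\ge w\big)\le\binom nw d^{-w|H|/\kappa}\le(ed^{-\eta})^w\le e^{-\kappa d^\eta}\le e^{-4\Lambda}.
\]
So (i) fails with probability at most $e^{-\Lambda}$.

For (ii), fix $M$. The number of choices of $(A,\omega)$ is at most $e^{\eta\Lambda M+\kappa}(L+2)^{\eta\kappa M}\le e^{2\eta\Lambda M}$. If $T_1,\dots,T_M$ have the stated numbers of new pairs, then they are all independent with probability at most $\prod_je^{-\omega(T_j)-4\eta\Lambda}$. Also,
\[
\sum_{T\subseteq A}e^{-\omega(T)}=\prod_{u\in A}\big(1+e^{-\omega(u)}\big)\le e^{4\kappa}.
\]
So (ii) fails with probability at most $\sum_{M\ge1}e^{(2\eta\Lambda+4\kappa-4\eta\Lambda)M}\le e^{-\eta\Lambda}$.
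\end{proof}

In a typical set of $\kappa d^\gamma$ vertices, the largest independent set has size about $2\gamma\kappa$. A specially chosen set may contain larger ones. The next lemma shows that many of them must then agree outside about $2\gamma\kappa$ vertices.

\begin{lemma}\label{lem:common}
Fix $\eta,\zeta\in(0,1)$, and suppose that property (ii) of Lemma \ref{lem:moments} holds. Let $\gamma\in[0,1]$ and $|W|\le\kappa d^\gamma$, and let $\cI$ be a non-empty family of independent subsets of $W$ with sizes in $[k\kappa,3\kappa]$, for some real $k$. Then some set $H$ with $|H|\ge(k-2\gamma-\zeta)\kappa$ is contained in at least $e^{-400\eta\Lambda/\zeta^2}|\cI|$ members of $\cI$.
\end{lemma}

\begin{proof}
We may assume that $k>2\gamma+\zeta$, since otherwise $H=\emptyset$ works. Put $\rho=2+\zeta/2$. For $A\subseteq[n]$, let $z(A)=\log_d(1\vee(|A|/\kappa))$, which lies in $[0,1]$. Choose a non-empty family $\cJ\subseteq\cI$ and a set $A\subseteq[n]$ that maximize
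\[
\Phi(\cJ,A)=\min_{S\in\cJ}\frac{|S\cap A|}\kappa-\rho z(A)-\frac1{\eta\Lambda}\log\frac{|\cI|}{|\cJ|}.
\]
Write $z=z(A)$ and $x=\min_{S\in\cJ}|S\cap A|$. We have $\Phi(\cJ,A)\ge\Phi(\cI,W)\ge k-\rho\gamma>0$ and $x\le3\kappa$, so
\begin{equation}\label{eq:extremal}
x\ge(k-\rho\gamma)\kappa\qquad\text{and}\qquad|\cJ|\ge e^{-3\eta\Lambda}|\cI|.
\end{equation}

Let $S$ be a uniformly random member of $\cJ$, and let $T=S\cap A$. For the rest of the proof the graph is fixed, and probabilities refer to $S$. For every $A'\subseteq[n]$,
\begin{equation}\label{eq:escape}
\prob\Big(|T\setminus A'|<\big(\rho(z-z(A'))-\eta\big)\kappa\Big)\le e^{-\eta^2\Lambda}.
\end{equation}
To see this, let $\cJ'$ be the subfamily on which the event occurs, and assume that it is non-empty. Each $S\in\cJ'$ satisfies $|S\cap A'|\ge x-(\rho(z-z(A'))-\eta)\kappa$. Hence
\[
\Phi(\cJ',A')\ge\Phi(\cJ,A)+\eta-\frac1{\eta\Lambda}\log\frac{|\cJ|}{|\cJ'|},
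\]
and \eqref{eq:escape} follows from the maximality of $\Phi(\cJ,A)$.

For $u\in A$, define $y(u)\in[0,z]$ by $d^{-y(u)}=\prob(u\in T)\vee d^{-z}$. Then
\begin{equation}\label{eq:mass}
\sum_{u\in A}d^{-y(u)}\le\ex|T|+|A|d^{-z}\le4\kappa,
\end{equation}
so $\omega(u)=\lceil Ly(u)\rceil$ is a weighting of $A$. Let $Y=\sum_{u\in T}y(u)$.

\begin{claim}
$\prob(Y\le60\eta\kappa/\zeta)\ge1/2$.
\end{claim}

\begin{proof}
Call a pair $\{u,v\}\subseteq A$ \emph{heavy} if $\prob(\{u,v\}\subseteq T)>d^{-z-\eta}$, and \emph{light} otherwise. Let $A_u$ consist of $u$ and all $v$ for which $\{u,v\}$ is heavy. Since $\sum_{v\ne u}\prob(\{u,v\}\subseteq T)\le3\kappa d^{-y(u)}$, we have
\[
|A_u|\le1+3\kappa d^{z-y(u)+\eta}\le\kappa d^{z-y(u)+2\eta},
\]
and so $z(A_u)\le z-y(u)+2\eta$. Apply \eqref{eq:escape} to each $A_u$, recalling that $\rho\le5/2$. With probability at least $1-ne^{-\eta^2\Lambda}=1-o(1)$, we get $|T\setminus A_u|\ge(\rho y(u)-6\eta)\kappa$ for all $u\in A$. On this event, the number of light pairs in $T$ is
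\[
\frac12\sum_{u\in T}|T\setminus A_u|\ge\frac\rho2\,\kappa Y-9\eta\kappa^2 .
\]

Suppose that the claim is false. Let $M=\lceil d^z/\eta\rceil$, so that $|A|\le\eta\kappa M$. We choose possible values $T_1,\dots,T_M$ of $T$ one after another. The sets chosen before $T_j$ cover at most $5M\kappa^2$ pairs. The expected number of these pairs that are light and lie in $T$ is at most
\[
5M\kappa^2d^{-z-\eta}\le10\kappa^2d^{-\eta}/\eta=o(\kappa^2).
\]
So with probability $1-o(1)$ there are at most $\eta\kappa^2$ of them. Since $Y>60\eta\kappa/\zeta$ with probability more than $1/2$, we can choose a value $T_j$ of $T$ whose number of new pairs is at least
\[
\frac\rho2\,\kappa Y-10\eta\kappa^2=\kappa Y+\frac\zeta4\,\kappa Y-10\eta\kappa^2\ge\kappa Y+5\eta\kappa^2,
\]
where $Y$ is evaluated at $T_j$. Finally,
\[
\lambda(\kappa Y+5\eta\kappa^2)=LY+5\eta\Lambda\ge\omega(T_j)-3\kappa+5\eta\Lambda\ge\omega(T_j)+4\eta\Lambda .
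\]
The sets $T_1,\dots,T_M$ are independent, which contradicts property (ii) of Lemma \ref{lem:moments}.
\end{proof}

Let $\xi=120\eta/\zeta^2$ and $A^*=\{u\in A:y(u)\le\xi\}$. By \eqref{eq:mass}, $|A^*|\le4\kappa d^\xi$. By the claim, at least half of the sets $S\in\cJ$ satisfy $|T\setminus A^*|\le Y/\xi\le\zeta\kappa/2$. For these sets, \eqref{eq:extremal} gives
\[
|S\cap A^*|\ge(k-\rho\gamma-\zeta/2)\kappa\ge(k-2\gamma-\zeta)\kappa .
\]
By \eqref{eq:subsets}, $S\cap A^*$ takes at most $e^{3\xi\Lambda+4\kappa}$ values. So some value $H$ of the required size is shared by at least
\[
\tfrac12\,e^{-3\eta\Lambda-3\xi\Lambda-4\kappa}|\cI|\ge e^{-400\eta\Lambda/\zeta^2}|\cI|
\]
members of $\cI$.
\end{proof}

The independent sets that contain $H$ lie in $H\cup\non(H)$. When $k$ exceeds $1+\gamma$, this improves on the bound $\kappa d^\gamma$ for the ambient set, so we can iterate.

\begin{proof}[Proof of Lemma \ref{lem:static}]
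Let $\eta=\theta\eps^3/10^4$ and $c_0=\eta/2$, and suppose that both properties of Lemma \ref{lem:moments} hold. Part (i) is immediate, since $\eta\le\theta$.

For (ii), let $k=1+\gamma+\eps$, and let $\cI_0$ be the family of independent subsets of $W$ with sizes in $[k\kappa,3\kappa]$. We may assume that it is non-empty. Put $\gamma_0=\gamma$. Suppose that we have a non-empty family $\cI_j\subseteq\cI_0$ whose members all lie in a set of size at most $\kappa d^{\gamma_j}$, where $2\eta<\gamma_j\le\gamma$. Lemma \ref{lem:common} with $\zeta=\eps/2$ gives a set $H$ with
\[
|H|/\kappa\ge k-2\gamma_j-\eps/2\ge1-\gamma_j+\eps/2
\]
such that the family $\cI_{j+1}=\{S\in\cI_j:H\subseteq S\}$ has size at least $e^{-1600\eta\Lambda/\eps^2}|\cI_j|$. Its members lie in $H\cup\non(H)$. By Lemma \ref{lem:moments}(i), this set has size at most
\[
3\kappa+\kappa d^{(\gamma_j-\eps/2)^++\eta}\le\kappa d^{\gamma_{j+1}},\qquad\text{where }\gamma_{j+1}=(\gamma_j-\eps/2)^++2\eta .
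\]
Note that $\gamma_{j+1}\le(2\eta)\vee(\gamma_j-\eps/4)$. So we reach $\gamma_j\le2\eta$ for some $j\le5/\eps$, and then $|\cI_j|\le e^{6\eta\Lambda+\kappa}$ by \eqref{eq:subsets}. We conclude that
\[
|\cI_0|\le\exp\Big(\frac{8000\eta\Lambda}{\eps^3}+6\eta\Lambda+\kappa\Big)\le e^{\theta\Lambda}.\qedhere
\]
\end{proof}

\section{Questions and future research}\label{sec:questions}

Our results determine the power of priority algorithms on $G_{n,p}$ to first order. They leave two concrete questions open.
\begin{enumerate}
\item How far above $\log_2n$ can a priority algorithm get in $G_{n,1/2}$ with high probability? Theorem \ref{thm:main} shows only that the gain is $o(\log n)$.
\item Do DSATUR and RLF use $(1+o(1))n/\kappa$ colours throughout the range $d\to\infty$, $p\to0$? The lower bound follows from Theorem \ref{thm:main}, but the union bound in Section \ref{sec:specific} needs the graph to be dense.
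\end{enumerate}

Another direction is to allow a bounded number of passes through the vertices. This would cover heuristics such as smallest-last colouring, which computes an order in one pass and assigns colours in a second. A priority algorithm knows the whole graph after one pass, so any such model has to limit the information carried from one pass to the next.

Finally, Lemmas \ref{lem:product} and \ref{lem:withheld} use little about the input beyond the independence of its edges. It would be interesting to find the exact threshold for priority algorithms in other random problems. A natural case is random $k$-SAT, where an item is a variable together with the clauses that contain it.

\end{document}
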